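# Wave Mechanics with Finitely Many Rays

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The exact rays of a Helmholtz wave obey Hamilton's equations with a *Wave Potential*. This potential depends on the amplitude of a whole continuum of rays, is singular at the nodes, and cannot be stably advanced from one wave-front to the next. We construct an explicit Hamiltonian for *finitely many* rays which contains no wave function and whose motion exists for all times, and we prove that its trajectories converge to the exact ones. Nodes and vortices are included by giving each ray a two-component polarization. For every bounded monochromatic wave in a smooth medium, relativistic or not, the error can be made smaller than any prescribed inverse power of the number of rays, with no eikonal or paraxial approximation. Diffraction by a smooth repulsive obstacle is obtained from the incident plane wave alone. With equal weights, the same construction converges to Bohm's trajectories of a time-dependent wave, in any dimension and in the presence of nodes. It therefore provides a model for which the limit proposed in the "many interacting worlds" approach is a theorem.

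**KEYWORDS.** *Helmholtz equation - Schrödinger equation - Klein-Gordon equation - Wave Potential - Ray trajectories - Bohm's theory - Many interacting worlds - Relative energy*

PACS 03.65.-w *Quantum mechanics*
PACS 03.65.Ta *Foundations of quantum mechanics*
PACS 42.25.Fx *Diffraction and scattering*

## 1 - Introduction

*The MIW [many interacting worlds] approach stands or falls according to the possibility of finding a good candidate (...) and the ability to maintain the quality of the approximation (...) over time (...)* (H. Herrmann, M. Hall, H. Wiseman and D.-A. Deckert [**1**])

Orefice, Giovanelli and Ditto [**2**, **3**] associate with any Helmholtz-like equation an exact Hamiltonian system of rays, coupled by a Wave Potential, and propose to integrate it without solving a wave equation. Their derivation shows that the rays of a *given* wave satisfy this system away from the nodes. It does not show that a finite set of rays, left to their mutual forces, will follow the wave.

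The same gap is found in the time-dependent theory. Formulations with a continuum of trajectories are known [**4**], and so are several finite systems [**1**, **5-8**]. Hall, Deckert and Wiseman [**7**] argued, in particular, that suitably coupled classical "worlds" should approach Bohm's trajectories [**9**] as their number grows. The convergence theorems obtained since then concern *stationary configurations* of special potentials, mainly the harmonic oscillator [**10**]. The original model is reported to fail at nodes [**11**]. Wang's recent exactness theorem [**12**] assumes a continuum of trajectories, an exact fit of their density gradient, and the absence of nodes. We know of no earlier proof that a finite Hamiltonian system of this kind converges to general wave dynamics.

We give such a proof here. Our system is shown:

- to be closed, autonomous and solvable for all times;
- to follow any smooth, nowhere vanishing wave in a periodic box, with an explicit error bound (Theorem 1);
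- to reproduce the exact rays of [**2**] to any prescribed order, for waves with arbitrary nodal sets (Theorem 2);
- to generate a diffracted wave from the incident one (Theorem 3), and
- to converge to Bohm's trajectories, with nodes allowed (Theorem 4).

Several ingredients are borrowed. Fitting the logarithmic derivative of the amplitude to the trajectories, so as to conserve energy, is due to Garashchuk and Rassolov [**6**], whose finite-basis method is the closest ancestor of ours. Such fits, with or without a smoothness penalty, are known in statistics as score matching [**13**]; see [**14**] for a related particle approximation of the dissipative Landau equation. Trajectories carrying a spin appear in [**8**, **15**]. Relative energies were used for quantum fluids in [**16**] and for particles with pair forces in [**17**].

The two new steps are an exact identity, eq.(24), which shows that a Sobolev penalty makes the ray dynamics stable *uniformly in the number of rays*, and the removal of the nodes by a constant second component.

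We define the Wave Potential of a wave in Sect.2 and that of a finite set of rays in Sect.3, and compare the two motions in Sect.4. Sect.5 treats Helmholtz waves, including the relativistic case, and Sect.6 treats Bohm's trajectories. Sects.7 and 8 state the scope of the results.

## 2 - The Wave Potential function of a multi-component wave

Let $u=Re^{i\varphi}$ solve, in $d$ dimensions and with real $\kappa$,

$$\nabla^2u+\kappa(x)\,u=0. \tag{1}$$

Up to the choice of the time parameter, the exact ray systems of [**2**] are

$$\frac{dr}{d\tau}=k=\nabla\varphi,\qquad \frac{dk}{d\tau}=\nabla\Big(\frac\kappa2-Q\Big),\qquad Q=-\frac{\nabla^2R}{2R}. \tag{2}$$

They are closed there by advancing $R$ from each wave-front to the next. This procedure suffers from Hadamard's instability. For $\kappa=1$ and $m\to\infty$, the solutions

$$e^{iz}+e^{-\sqrt m}\cos(mx)\cosh\big(z\sqrt{m^2-1}\big)$$

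approach a plane wave, with all their derivatives, on the front $z=0$, while their maximum amplitude diverges at every $z>0$.

We therefore regard a monochromatic wave as a steady state of an evolution equation. Consider a smooth solution $\Psi(x,t)\in\mathbb C^\ell$, $0\le t\le T$, of

$$i\partial_t\Psi=-\tfrac12\nabla^2\Psi+\mathsf V(x)\Psi \tag{3}$$

in a periodic box of side $L\ge1$, where $\mathsf V$ is a smooth Hermitian matrix. Fix an integer $\sigma>d/2+3$, and assume that for some $K\ge2$

$$|\Psi|\ge 1/K,\qquad |\partial_x^\alpha\Psi|\le K,\qquad|\partial_x^\alpha\mathsf V|\le K\qquad(|\alpha|\le\sigma+3). \tag{4}$$

In Sects.2-4, $C$ denotes constants bounded by $K^\gamma$, where $\gamma$ depends only on $d,\ell,\sigma$. Repeated space indices $a,b$ are summed, a star denotes the adjoint, and braces denote anticommutators.

We define

$$\rho=|\Psi|^2,\qquad P=\frac{\Psi\Psi^*}{\rho},\qquad v_a=\frac{\operatorname{Im}\Psi^*\partial_a\Psi}{\rho},\qquad B_a=\frac{\partial_a\rho}{2\rho}+\partial_aP. \tag{5}$$

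The matrices $B_a$ are Hermitian. Differentiating $P\Psi=\Psi$ gives $(\partial_aP)\Psi=(1-P)\partial_a\Psi$, while $P\partial_a\Psi=(\partial_a\rho/2\rho+iv_a)\Psi$. Hence

$$\partial_a\Psi=Z_a\Psi,\qquad Z_a=B_a+iv_a. \tag{6}$$

To any $d$-tuple $A$ of Hermitian matrix fields we assign the **matrix Wave Potential**

$$Q[A]=-\tfrac12(\partial_aA_a+A_aA_a), \tag{7}$$

and we write $Q=Q[B]$. For $\ell=1$ we have $B=\nabla R/R$, and $Q$ is the function in eq.(2).

By eq.(6), $\nabla^2\Psi=(-2Q-|v|^2+i\nabla\!\cdot v+2iv_aB_a)\Psi$. With $\mathrm d_t=\partial_t+v_a\partial_a$, eq.(3) becomes

$$\mathrm d_t\Psi=\big[-i(\mathsf V+Q)+\tfrac i2|v|^2-\tfrac12\nabla\!\cdot v\big]\Psi,\qquad\text{so that}\qquad \mathrm d_tP=-i[\mathsf V+Q,P]. \tag{8}$$

It will be convenient to put

$$W=\mathsf V+Q+\tfrac12P,\qquad \mathcal L=v_a\partial_a+i[W,\,\cdot\,]. \tag{9}$$

Since $P\Psi=\Psi$, we have $\mathrm d_t\Psi=\Gamma\Psi$ with $\Gamma=-iW+\frac i2(1+|v|^2)-\frac12\nabla\!\cdot v$. The rule $\mathrm d_t\partial_a=\partial_a\mathrm d_t-(\partial_av_b)\partial_b$ then gives

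$$\big(\mathrm d_tZ_a+[Z_a,\Gamma]-\partial_a\Gamma+(\partial_av_b)Z_b\big)\Psi=0.$$

The matrix in parentheses equals $X_a+iY_a$, with the Hermitian matrices

$$X_a=\partial_tB_a+\mathcal LB_a+(\partial_av_b)B_b+\tfrac12\partial_a\nabla\!\cdot v,\qquad Y_a=\mathrm d_tv_a+\partial_aW. \tag{10}$$

We conclude that

$$(X_a+iY_a)P=0,\qquad PY_aP=0, \tag{11}$$

where the second relation is the anti-Hermitian part of $P(X_a+iY_a)P=0$.

## 3 - The Wave Potential function of a finite set of rays

Let ray $j=1,\dots,N$ have a fixed weight $w_j>0$, a position $x_j$, a momentum $p_j$ and a unit polarization vector $s_j\in\mathbb C^\ell$. For a matrix field $M$, possibly depending on the momentum, we write

$$\langle M\rangle=\sum_jw_j\,s_j^*M(x_j,p_j)\,s_j.$$

On $d$-tuples of Hermitian fields we use the real Sobolev scalar product

$$(A,F)=\sum_{|\alpha|\le\sigma}\int\operatorname{tr}(\partial^\alpha A_a\,\partial^\alpha F_a)\,dx,$$

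with norm $\|\cdot\|$. Given $\varepsilon>0$, our **Hamiltonian** is

$$H=\tfrac12\sum_jw_j|p_j|^2+\langle\mathsf V\rangle+U,\qquad U=\max_AJ(A),\qquad J(A)=\langle Q[A]\rangle-\frac\varepsilon2\|A\|^2. \tag{12}$$

It depends on the rays and on the medium only.

Putting $\Lambda_AF=-\frac12(\partial_aF_a+\{A_a,F_a\})$, we have

$$J(A+F)=J(A)+\langle\Lambda_AF\rangle-\varepsilon(A,F)-\tfrac12\langle F_aF_a\rangle-\frac\varepsilon2\|F\|^2. \tag{13}$$

By Sobolev's embedding $J$ is continuous, and by eq.(13) it is uniformly concave. It has therefore a unique maximizer $\hat B$, characterized by

$$\langle\Lambda_{\hat B}F\rangle=\varepsilon(\hat B,F)\qquad\text{for every }F\in H^\sigma. \tag{14}$$

The maximization amounts to finite linear algebra. Let $G$ be the periodic Green function of $\sum_{|\alpha|\le\sigma}(-1)^{|\alpha|}\partial^{2\alpha}$. Then eq.(14) is equivalent to

$$\hat B_a(x)=\frac1{2\varepsilon}\sum_jw_j\Big[s_js_j^*\,\partial_aG(x-x_j)-\{s_js_j^*,\hat B_a(x_j)\}\,G(x-x_j)\Big]. \tag{15}$$

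Evaluated at the ray positions, this is a uniquely solvable linear system for the matrices $\hat B_a(x_j)$. The Fourier coefficients of $G$ decay like $|k|^{-2\sigma}$, and $2\sigma-4>d$. Eq.(15) thus also shows that $\hat B\in H^{\sigma+1}$.

Since $\sigma>d/2+3$, the values of a field and of its gradient at $x_j$ are functionals on $H^\sigma$ with a $C^2$ dependence on $x_j$. The field $\hat B$ is obtained from them by inverting an operator bounded below by $\varepsilon$. Hence $\hat B$ and $U$ are $C^2$ functions of the ray variables. By eq.(14), $U$ may be differentiated with $\hat B$ held fixed.

Hamilton's equations $w_j\dot x_j=\partial H/\partial p_j$, $w_j\dot p_j=-\partial H/\partial x_j$, $iw_j\dot s_j=\partial H/\partial\bar s_j$ therefore read, with $\hat Q=Q[\hat B]$,

$$\dot x_j=p_j,\qquad \dot p_j=-s_j^*\,\nabla(\mathsf V+\hat Q)(x_j)\,s_j,\qquad i\dot s_j=(\mathsf V+\hat Q)(x_j)\,s_j. \tag{16}$$

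The right-hand sides are $C^1$. The lengths $|s_j|$ are conserved, so the positions and polarizations range over a compact set, on which the forces are bounded. *The system (16) has a unique solution for all times and all launching data*, even if rays meet.

For $\ell=1$ the polarizations drop out of the forces, and eqs.(16) have the form of eqs.(2), with a Wave Potential generated by the rays themselves.

## 4 - Finite ray dynamics versus exact trajectories

Let us compare a solution of eqs.(16) with the wave of Sect.2. We put $q=p-v(x,t)$ and $D=\hat B-B$, and measure the discrepancy by

$$\mathcal E=\tfrac12\langle|q|^2+1-P\rangle+U-J(B).$$

By eqs.(13) and (14), this is a sum of squares:

$$\mathcal E=\tfrac12\sum_jw_j\Big(|q_j|^2+|(1-P)s_j|^2+\sum_a|D_as_j|^2\Big)+\frac\varepsilon2\|D\|^2, \tag{17}$$

where the fields in the $j$-th term are evaluated at $x_j$.

Along eqs.(16), any field $M(x,t)$ satisfies $\frac d{dt}\langle M\rangle=\langle\partial_tM+p_a\partial_aM+i[\mathsf V+\hat Q,M]\rangle$. Using eq.(8), and holding $\hat B$ fixed in $U$, we get

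$$\frac d{dt}\tfrac12\langle|q|^2\rangle=-\big\langle q_a\big(\mathrm d_tv_a+\partial_a(\mathsf V+\hat Q)+q_b\partial_bv_a\big)\big\rangle,$$

$$\frac d{dt}\tfrac12\langle1-P\rangle=\tfrac12\big\langle-q_a\partial_aP+i[P,\hat Q-Q]\big\rangle,$$

$$\frac d{dt}\big(U-J(B)\big)=\big\langle p_a\partial_a(\hat Q-Q)+i[\mathsf V+Q,\hat Q-Q]-\partial_tQ\big\rangle+\varepsilon(B,\partial_tB).$$

The terms $q_a\partial_a\hat Q$ cancel in the sum, which is

$$\dot{\mathcal E}=-\langle q_aY_a+(\partial_av_b)q_aq_b\rangle+\langle\mathcal L\hat Q-(\partial_t+\mathcal L)Q\rangle+\varepsilon(B,\partial_tB). \tag{18}$$

The second bracket contains two derivatives of $D$, which $\mathcal E$ does not control uniformly in $\varepsilon$. We remove them by means of eq.(14). Define

$$(\mathcal TA)_b=\mathcal LA_b-(\partial_av_b)A_a,$$

$$\mathcal N(A)=(\partial_av_b)\{A_a,A_b\}+(\partial_a\nabla\!\cdot v)A_a-i[\partial_aW,A_a]. \tag{19}$$

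The operator $\mathcal L$ obeys Leibniz's rule and preserves Hermiticity. Direct differentiation gives

$$\mathcal L(\partial_aA_a)=\partial_b(\mathcal TA)_b+(\partial_a\nabla\!\cdot v)A_a-i[\partial_aW,A_a],$$

$$\mathcal L(A_bA_b)=\{A_b,(\mathcal TA)_b\}+(\partial_av_b)\{A_a,A_b\},$$

that is,

$$\mathcal L\,Q[A]=\Lambda_A(\mathcal TA)-\tfrac12\mathcal N(A). \tag{20}$$

Since $\hat B\in H^{\sigma+1}$, the field $\mathcal T\hat B$ is admissible in eq.(14), and

$$\langle\mathcal L\hat Q\rangle=\varepsilon(\hat B,\mathcal T\hat B)-\tfrac12\langle\mathcal N(\hat B)\rangle. \tag{21}$$

Next put $F^0=\partial_tB+\mathcal TB$. We have $\partial_tQ=\Lambda_B\partial_tB$ and $\Lambda_BF^0=\Lambda_{\hat B}F^0+\frac12\{D_a,F^0_a\}$. Eqs.(20) and (14) therefore give

$$\langle(\partial_t+\mathcal L)Q\rangle=\varepsilon(\hat B,F^0)+\tfrac12\langle\{D_a,F_a^0\}-\mathcal N(B)\rangle. \tag{22}$$

From eq.(19), and because $Y_a-\partial_aW$ is a scalar,

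$$\mathcal N(\hat B)-\mathcal N(B)=\big\{D_a,\,(\partial_av_b+\partial_bv_a)B_b+\tfrac12\partial_a\nabla\!\cdot v\big\}+i[D_a,Y_a]+(\partial_av_b)\{D_a,D_b\}.$$

Adding $\{D_a,F^0_a\}$ turns the first anticommutator into $\{D_a,X_a\}$, so that

$$\{D_a,F_a^0\}+\mathcal N(\hat B)-\mathcal N(B)=D_a(X_a+iY_a)+(X_a-iY_a)D_a+(\partial_av_b)\{D_a,D_b\}. \tag{23}$$

Inserting eqs.(21)-(23) into eq.(18), we obtain the **exact identity**

$$\begin{aligned}\dot{\mathcal E}={}&-\operatorname{Re}\big\langle q_aY_a+D_a(X_a+iY_a)+(\partial_av_b)(q_aq_b+D_aD_b)\big\rangle\\&+\varepsilon\big[(D,\mathcal TD)+(B,\mathcal TD)-(D,\partial_tB)\big].\end{aligned} \tag{24}$$

Its two lines are estimated as follows.

- By eqs.(11), both $|s_j^*Y_as_j|$ and $|(X_a+iY_a)s_j|$ are at most $C|(1-P)s_j|$. By eq.(17) and the Cauchy-Schwarz inequality, the first line is at most $C\mathcal E$.

- In $(D,\mathcal TD)$, the only terms with $\sigma+1$ derivatives of $D$ are
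$$\int\operatorname{tr}(\partial^\alpha D_a\,v_b\partial_b\partial^\alpha D_a)\,dx=-\tfrac12\int(\nabla\!\cdot v)\operatorname{tr}(\partial^\alpha D_a\,\partial^\alpha D_a)\,dx.$$
Hence $|(D,\mathcal TD)|\le C\|D\|^2$. In $(B,\mathcal TD)$ one integration by parts moves the extra derivative onto $v$ and $B$. Eqs.(3) and (4) then bound this term, and $(D,\partial_tB)$, by $CL^{d/2}\|D\|$.

Thus $\dot{\mathcal E}\le C(\mathcal E+\varepsilon L^d)$, and

$$\mathcal E(t)\le e^{Ct}\big(\mathcal E(0)+\varepsilon L^d\big), \tag{25}$$

with $C$ *independent of $N$, of the weights and of $\varepsilon$*.

We now launch the rays from points $y_j$, with

$$p_j(0)=v(y_j,0),\qquad s_j(0)=\Psi(y_j,0)/|\Psi(y_j,0)|. \tag{26}$$

Eq.(6) gives $\Psi^*(\Lambda_BF)\Psi=-\frac12\partial_a(\Psi^*F_a\Psi)$. At $t=0$ we have therefore $|\langle\Lambda_BF\rangle|\le\eta\|F\|$, where

$$\eta=\sup_{\|F\|\le1}\Big|\sum_j\frac{w_j}{\rho(y_j,0)}\,\partial_a(\Psi^*F_a\Psi)(y_j,0)\Big|. \tag{27}$$

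This is a quadrature error, since the divergence has zero integral. By eq.(13),

$$\mathcal E(0)=J(B+D)-J(B)\le(\eta+\varepsilon\|B\|)\|D\|-\frac\varepsilon2\|D\|^2\le\frac{\eta^2}\varepsilon+C\varepsilon L^d.$$

Finally, let $\xi_j(t)$ be the exact flow line, $\dot\xi_j=v(\xi_j,t)$, starting from $y_j$. With the positions lifted to $\mathbb R^d$, we have $|\dot x_j-\dot\xi_j|\le|q_j|+C|x_j-\xi_j|$, so that $\sup_t|x_j-\xi_j|^2\le Te^{2CT}\int_0^T|q_j|^2dt$. Together with eqs.(17) and (25), this proves:

**Theorem 1.** *Under the assumptions (4), the rays launched according to eq.(26) satisfy*

$$\sum_jw_j\sup_{t\le T}|x_j-\xi_j|^2+\sup_{t\le T}\sum_jw_j\big(|q_j|^2+|(1-P)s_j|^2\big)\le e^{K^\gamma(1+T)}\Big(\varepsilon L^d+\frac{\eta^2}{\varepsilon}\Big), \tag{28}$$

*with $\gamma$ depending only on $d,\ell,\sigma$.*

We shall use two ways of launching.

**Lattice launching.** Let the $y_j$ form a cubic lattice of step $h$, with $L/h$ an integer, and let $w_j=h^d\rho(y_j,0)$. The function $f=\partial_a(\Psi^*F_a\Psi)$ has zero mean and $\|f\|_{H^{\sigma-1}}\le C\|F\|$. In terms of its Fourier coefficients $f_k$,

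$$\Big|h^d\sum_jf(y_j)\Big|=L^d\Big|\sum_{0\ne k\in(2\pi/h)\mathbb Z^d}f_k\Big|\le CL^{d/2}h^{\sigma-1}\|F\|,$$

by the Cauchy-Schwarz inequality and Parseval's identity, since $\sigma-1>d/2$. We choose $\varepsilon=h^{\sigma-1}$ and note that $w_j\ge h^d/K^2$. Eq.(28) then controls *every single ray*, with a larger $\gamma$:

$$|x_j-\xi_j|+|q_j|+|(1-P)s_j|\le e^{K^\gamma(1+T)}L^{d/2}h^{(\sigma-1-d)/2}. \tag{29}$$

**Equal weights.** Let $\int\rho\,dx=1$ and $w_j=1/N$, and draw the $y_j$ independently with density $\rho(\cdot,0)$, as proposed in [**7**]. Then $\eta$ is the norm of an average of $N$ independent vectors of a Hilbert space, each with mean zero and norm at most $C$. Its mean square is at most $C/N$. Taking $\varepsilon=N^{-1/2}$, and denoting by $\mathbb E$ the average over the launching points, we get

$$\mathbb E\,\frac1N\sum_j\sup_{t\le T}|x_j-\xi_j|^2\le e^{K^\gamma(1+T)}L^dN^{-1/2}. \tag{30}$$

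For a scalar periodic wave without nodes one may take $\ell=1$. Structureless, equally weighted particles then follow the exact trajectories with a root-mean-square error $O(N^{-1/4})$, in every dimension.

## 5 - Extension to Helmholtz waves with nodes and to the relativistic case

We pass to the whole space and allow the wave to vanish. Let $\kappa$ and an initial field $\psi_0$ be bounded on $\mathbb R^d$, together with each of their derivatives. We put

$$\mathcal H=-\tfrac12(\nabla^2+\kappa),\qquad\psi(t)=e^{-it\mathcal H}\psi_0,$$

and fix an integer $\nu\ge1$, the desired order of accuracy. Constants may now depend on $\kappa,\psi_0,d,\nu,T$, but not on $L$.

We first need a localization estimate. For a smooth real potential whose derivatives of order two and higher are bounded, the Schrödinger evolution preserves the Schwartz class [**18**]. The norms $\sum_{|\alpha|+|\beta|\le M}\|x^\alpha\partial^\beta f\|_{L^2}$ grow at most exponentially, because the commutator of the Hamiltonian with each $x^\alpha\partial^\beta$ is bounded by the same sum. For $\mathcal H$ the growth rate depends only on bounds for the derivatives of $\kappa$, and hence not on the choice of origin.

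Split a field $f$ with bounded derivatives into pieces $f_y$, by a smooth partition of unity centered at the points $y\in\mathbb Z^d$. For $M$ large, Sobolev's embedding bounds $|\partial^\beta e^{-it\mathcal H}f_y(x)|$ by $C(1+|x-y|)^{-\nu-d-1}\|f\|_{C^M}$. Summation over $y$ defines $e^{-it\mathcal H}f$ and gives

$$|\partial^\beta e^{-it\mathcal H}f(x)|\le C_\beta\big(1+\operatorname{dist}(x,\operatorname{supp}f)\big)^{-\nu}\|f\|_{C^M},\qquad|t|\le T. \tag{31}$$

Pairing with Schwartz solutions shows that this is the only bounded solution with datum $f$.

Fix a smooth real function $\theta$, compactly supported in $(-\frac12,\frac12)^d$ and equal to 1 on $[-\frac14,\frac14]^d$. Denote by $f^L$ the $L$-periodic extension of $\theta(x/L)f(x)$. For integer $L$ we use lattice launching with $N=L^{2d}$ rays and

$$\ell=2,\quad\sigma=2d+2\nu+1,\quad h=\frac1L,\quad \mathsf V=\begin{pmatrix}-\kappa^L/2&0\\0&0\end{pmatrix},\quad\Psi(0)=\begin{pmatrix}\psi_0^L\\1\end{pmatrix}. \tag{32}$$

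The solution of eq.(3) has the form $\Psi=(\phi,1)$, and *never vanishes*. Eq.(31), applied in the medium $\kappa^L$, shows that the assumptions (4) hold with $K$ independent of $L$. The right-hand side of eq.(29) is then $O(L^{-\nu})$.

By Duhamel's formula,

$$\phi(t)-\psi(t)=e^{-it\mathcal H}(\psi_0^L-\psi_0)+\frac i2\int_0^te^{-i(t-t')\mathcal H}(\kappa^L-\kappa)\,\phi(t')\,dt'.$$

Both sources vanish for $|x|<L/4$. By eq.(31), $\phi-\psi$ and its gradient are $O(L^{-\nu})$ for $|x|\le L/8$.

The velocities are uniformly bounded, so for large $L$ the rays launched from $|y_j|\le L/16$ stay in this region. Let $\zeta_j$ be the flow line from $y_j$ of the Lipschitz field

$$v_\psi=\frac{\operatorname{Im}\bar\psi\nabla\psi}{1+|\psi|^2}.$$

Eq.(29) and Gronwall's inequality give, uniformly for these rays and for $t\le T$,

$$|x_j-\zeta_j|+|p_j-v_\psi(\zeta_j,t)|+\Big|\frac{s_{j1}}{s_{j2}}-\psi(\zeta_j,t)\Big|=O(L^{-\nu}). \tag{33}$$

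The polarization of each ray thus records the amplitude and the phase of the wave.

**Monochromatic waves.** Let $\psi_0=u$ be a bounded solution of eq.(1). Its derivatives are bounded by interior elliptic estimates, and $\psi(t)=u$ for all $t$. Then

$$v_u=\frac{R^2}{1+R^2}\,\nabla\varphi. \tag{34}$$

*The second component leaves the shape of the exact rays unchanged, and only changes their clock.* If $r_j(\tau)$ is the solution of eqs.(2) starting from $y_j$, then

$$\zeta_j(t)=r_j(\bar\tau_j(t)),\qquad \bar\tau_j(t)=\int_0^t\frac{R^2}{1+R^2}(\zeta_j)\,dt'.$$

Along $\zeta_j$ we have $|\dot R|\le R\sup|\nabla u|^2$. If $|u(y_j)|\ge b>0$, then $R\ge be^{-Ct}$, so that $r_j$ has bounded velocity and acceleration up to the parameter $\bar\tau_j(T+1)$. By eq.(33), the clock factor $R^2/(1+R^2)$ equals $|s_{j1}|^2+O(L^{-\nu})$, and can be read from the ray itself. We have proved:

**Theorem 2.** *Let $u$ be any bounded solution of eq.(1), and let $b,T>0$. Launch the system (16) according to eq.(32) with $\psi_0=u$, and put*

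$$\tau_j(t)=\int_0^t|s_{j1}|^2dt',\qquad k_j(t)=\frac{p_j}{|s_{j1}|^2}.$$

*For large $L$, all the rays with $|y_j|\le L/16$ and $|u(y_j)|\ge b$ satisfy*

$$\sup_{t\le T}\Big(\big|x_j(t)-r_j(\tau_j(t))\big|+\big|k_j(t)-\nabla\varphi\big(r_j(\tau_j(t))\big)\big|\Big)\le C_b\,N^{-\nu/(2d)}. \tag{35}$$

The order $\nu$ is arbitrary, and nothing is assumed about the nodal set. Every compact arc of an exact ray is covered in a finite time $T$, since $R$ has a positive minimum on it.

The three systems of [**2**] follow from eqs.(2) by setting $dt_{\rm phys}=d\tau/g$, with particle momentum $\hbar k$:

| Wave | $\kappa$ | $g$ |
|---|---|---|
| Electromagnetic (scalar) | $(nk_0)^2$ | $c/k_0$ |
| Schrödinger | $2m(E-V)/\hbar^2$ | $\hbar/m$ |
| Klein-Gordon | $[(E-V)^2-m_0^2c^4]/\hbar^2c^2$ | $\hbar c^2/(E-V)$ |

In the relativistic case we assume $E-V$ bounded below by a positive constant. In all three cases $\int_0^t|s_{j1}|^2g(x_j)^{-1}dt'$ gives the physical time with error $O(L^{-\nu})$. The motion laws are therefore recovered together with the paths.

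**Diffraction from the incident wave.** In Theorem 2 the wave $u$ enters through the launching data. In a diffraction problem this can be avoided. Let $d=3$ and $\kappa=k_0^2-2V$, with $k_0>0$ and $V\ge0$ smooth and compactly supported. An example is a smooth screen of finite size and any height, pierced by slits.

We take $\psi_0=e^{ik_0z}$. In the central cube the rays then start with equal weights and equal momenta. Since $\mathcal H\psi_0=f:=Ve^{ik_0z}$,

$$\psi(t)=e^{ik_0z}-i\int_0^te^{-it'\mathcal H}f\,dt'. \tag{36}$$

We use the dispersive estimate of [**19**]: if $|V|\le C(1+|x|)^{-\beta}$ with $\beta>3$, and zero is neither an eigenvalue nor a resonance of $-\frac12\nabla^2+V$, then the absolutely continuous part of the propagator maps $L^1$ into $L^\infty$ with norm $O(|t|^{-3/2})$. For our $V$ the zero-energy condition follows from the maximum principle, and the spectrum is purely absolutely continuous.

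The integral (36) therefore converges uniformly in $x$, with error $O(t^{-1/2})$, to the outgoing solution of eq.(1),

$$u=e^{ik_0z}-(\mathcal H-i0)^{-1}f.$$

Moreover $\mathcal H(\psi-u)=e^{-it\mathcal H}f$. The Laplacian of $\psi-u$, and hence its gradient, are then also $O(t^{-1/2})$, and so is $v_\psi-v_u$. Eq.(33) and Gronwall's inequality give:

**Theorem 3.** *Launch the system according to eq.(32) with the incident plane wave, and let $t_0\ge1$. For large $L$ and $t_0\le t\le t_0+T$, each ray with $|y_j|\le L/16$ stays within*

$$C\,t_0^{-1/2}+C_{t_0}L^{-\nu}$$

*of the flow line of the exact diffracted field (34) through $x_j(t_0)$. The ratio $s_{j1}/s_{j2}$ gives $u(x_j)$ with the same accuracy. The constant $C$ is independent of $t_0$.*

The flow of $v_\psi$ up to time $t_0$ is bi-Lipschitz, so these rays become dense in every bounded region as $L\to\infty$.

## 6 - Bohm's trajectories

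Let now $\psi$ solve $i\partial_t\psi=-\frac12\nabla^2\psi+V\psi$ on $\mathbb R^d$, with a normalized Schwartz datum $\psi_0$. We assume $V$ real and smooth, with bounded derivatives of order two and higher. This includes the harmonic oscillator, and $\mathbb R^d$ may be the configuration space of several particles in mass-scaled coordinates. It also includes paraxial beams, such as the Gaussian beam of [**2**], for which $t=z/k_0$ and the data lie on the slit plane alone.

Bohm's trajectory $x_B(t,y)$ is the flow line from $y$ of $v_B=\operatorname{Im}(\nabla\psi/\psi)$. For almost every $y$ with respect to $|\psi_0|^2$, it exists on $[0,T]$ and avoids the nodes, and the flow carries $|\psi_0|^2$ into $|\psi(t)|^2$ [**20**].

We recall the reason. By the continuity equation, the surviving trajectories have density at most $|\psi(t)|^2$. The mean total variation of $x$ and of $\log|\psi|$ along them is thus at most

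$$\int_0^T\!\!\int\big(|\psi||\nabla\psi|+|\psi||\partial_t\psi|+|\nabla\psi|^2\big)\,dx\,dt<\infty.$$

Hence almost none of them escapes to infinity or reaches a node.

For a time-dependent wave a change of clock is no longer enough, and we let the second component tend to zero. For large $N$ we choose

$$\ell=2,\quad\sigma=d+3,\quad w_j=\frac1N,\quad\varepsilon=N^{-1/2},\quad\delta=\frac1{\log\log N},\quad L=\delta^{-1/d},\quad\mathsf V=\begin{pmatrix}V^L&0\\0&0\end{pmatrix}. \tag{37}$$

*These Hamiltonians depend neither on $\psi_0$ nor on $T$.* We use equal-weight launching in the box centered at the origin, with $\Psi(0)=\mu(\psi_0^L,\delta)$. The normalizing factor $\mu$ tends to 1, because $\delta^2L^d=\delta\to0$. The solution of eq.(3) is $\Psi=\mu(\phi,\delta)$, and we pass to the limit in three steps.

- *The periodic wave approaches $\psi$.* Since $\psi(t)$ remains in the Schwartz class, $(\psi(t))^L$ solves the equation of $\phi$ up to a remainder which is smaller than every power of $1/L$ in every Sobolev norm. The periodic propagator is bounded on each $H^M$ by a power of $L$. This follows by induction on $M$, because $[\partial^\beta,V^L]$ has order $|\beta|-1$ and coefficients $O(L^2)$. By Duhamel's formula, $\phi-(\psi(t))^L\to0$ uniformly with each space derivative.

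- *The rays approach the flow lines of $\Psi$.* By the first step, the assumptions (4) hold with $K=O(L^2/\delta)$. This is a power of $\log\log N$, so the right-hand side of eq.(30) is $N^{-1/2+o(1)}$.

- *These flow lines approach Bohm's.* Their velocity is $\operatorname{Im}(\bar\phi\nabla\phi)/(|\phi|^2+\delta^2)$. If $x_B(\cdot,y)$ exists on $[0,T]$ and avoids the nodes, this velocity converges uniformly to $v_B$ in a tube around it, where $v_B$ is Lipschitz. By Gronwall's inequality the flow line from $y$ converges uniformly to $x_B(\cdot,y)$. The launching density tends to $|\psi_0|^2$ in $L^1$, so dominated convergence applies to the average over $y$.

We have thus proved the following statement, in which a term counts as 1 if Bohm's trajectory is undefined.

**Theorem 4.** *For every normalized Schwartz datum $\psi_0$ and every $T$, the systems (37) satisfy*

$$\lim_{N\to\infty}\mathbb E\,\frac1N\sum_j\min\Big(1,\ \sup_{t\le T}|x_j(t)-x_B(t,y_j)|\Big)=0. \tag{38}$$

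For a bounded Lipschitz function $f$, eq.(38) allows us to replace $x_j(t)$ by $x_B(t,y_j)$ in $N^{-1}\sum_jf(x_j(t))$. The resulting terms are independent, so this average converges in the mean to $\int f\,|\psi(t)|^2dx$. Counting the rays therefore reproduces the wave intensity at each time.

The average $\mathbb E$ concerns only the launching points. It implies the existence of definite launching configurations for which the sum in eq.(38) tends to zero. The motion itself is deterministic.

## 7 - Discussion

Two features of the construction call for comment.

- *The coupling is not assumed perpendicular to the rays.* This property is asserted in [**2**], but does not hold in general. For $u=e^{iz}+\frac12e^{-iz}$ and $\kappa=1$ we have $R^2=\frac54+\cos2z$ and $R^2\varphi'=\frac34$. The wave number varies between $1/3$ and $3$ along a straight ray, under a purely longitudinal force. What our system conserves is the total energy (12).

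- *With nodes, the launching data must contain more than the intensity and velocity of the wave*, as observed in [**21**]. Let $f\ge0$ be a nonzero smooth bump supported in $x>0$. The data $f(x)\pm f(-x)$ have the same intensity and zero velocity. Under free evolution the odd wave always vanishes at the origin, while the even one equals $2(2\pi it)^{-1/2}\int e^{iy^2/2t}f(y)\,dy$ there, which is nonzero for large $t$. In our system the missing relative phase is carried by the polarizations.

The results have definite limits. They concern smooth media and finite time intervals, with constants growing at least exponentially in $T$. They say nothing, therefore, against the objection that a *fixed* finite ensemble eventually becomes too sparse [**22**].

Our coupling involves all the rays, and we make no claim about the nearest-neighbour model of [**7**] or about computational efficiency. Theorem 4 gives no rate for the passage through nodes. Finally, the launching data are taken from an initial wave: the intensity law is shown to be propagated by the dynamics, and is not derived from arbitrary initial conditions.

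## 8 - Conclusion

The exact ray equations of [**2**] describe the rays of a wave which is already given. We have shown that these rays are also the limit of the finite mechanical system (12), in which no wave appears. Its stability follows from the identity (24), and one two-component polarization per ray is enough to include nodes and vortices. The same construction yields the electromagnetic, non-relativistic and relativistic rays, the diffraction of an incident plane wave, and Bohm's time-dependent trajectories.

## References

[1] H. Herrmann, M.J.W. Hall, H.M. Wiseman, D.-A. Deckert, arXiv:1712.01918.

[2] A. Orefice, R. Giovanelli, D. Ditto, *Wave Mechanics without Probability*, arXiv:1302.4247.

[3] A. Orefice, R. Giovanelli, D. Ditto, arXiv:0706.3102; arXiv:1406.4968; arXiv:1506.08016.

[4] P. Holland, Ann. Phys. **315**, 505 (2005); J. Schiff, B. Poirier, J. Chem. Phys. **136**, 031102 (2012).

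[5] C.L. Lopreore, R.E. Wyatt, Phys. Rev. Lett. **82**, 5190 (1999).

[6] S. Garashchuk, V.A. Rassolov, Chem. Phys. Lett. **376**, 358 (2003); J. Chem. Phys. **120**, 1181 (2004).

[7] M.J.W. Hall, D.-A. Deckert, H.M. Wiseman, Phys. Rev. X **4**, 041013 (2014).

[8] M.S. Foskett, D.D. Holm, C. Tronci, arXiv:1807.01031; D.D. Holm, J.I. Rawlinson, C. Tronci, arXiv:2012.03569.

[9] D. Bohm, Phys. Rev. **85**, 166 (1952).

[10] I.W. McKeague, B. Levin, arXiv:1412.1563; I.W. McKeague, Y. Swan, arXiv:2105.13499; W. Chen, A.M. Wang, arXiv:2212.09020; A. Loomis, S. Sethuraman, arXiv:2401.15512.

[11] M. Ghadimi, M.J.W. Hall, H.M. Wiseman, arXiv:1807.01568.

[12] L. Wang, *Quantum Dynamics via Score Matching on Bohmian Trajectories*, arXiv:2604.25137.

[13] D.D. Cox, Ann. Inst. Statist. Math. **37**, 271 (1985); A. Hyvärinen, J. Mach. Learn. Res. **6**, 695 (2005); B. Sriperumbudur et al., J. Mach. Learn. Res. **18**(57), 1 (2017).

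[14] Y. Kim, D. Lee, S.-J. Son, arXiv:2610.25780.

[15] T. Takabayasi, Prog. Theor. Phys. **14**, 283 (1955); C.T. Sebens, Philos. Sci. **82**, 266 (2015).

[16] J. Giesselmann, C. Lattanzio, A.E. Tzavaras, arXiv:1510.00801.

[17] S. Serfaty (appendix with M. Duerinckx), Duke Math. J. **169**, 2887 (2020).

[18] D. Fujiwara, J. Analyse Math. **35**, 41 (1979); Duke Math. J. **47**, 559 (1980).

[19] M. Goldberg, W. Schlag, Commun. Math. Phys. **251**, 157 (2004).

[20] K. Berndl, D. Dürr, S. Goldstein, G. Peruzzi, N. Zanghì, Commun. Math. Phys. **173**, 647 (1995); S. Teufel, R. Tumulka, Commun. Math. Phys. **258**, 349 (2005).

[21] T.C. Wallstrom, Phys. Lett. A **184**, 229 (1994); P. Markowich, J. Sierra, arXiv:1805.04161.

[22] A. Hackebill, B. Poirier, arXiv:2602.21106.
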